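\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bl}{[\![}
\newcommand{\br}{]\!]}
\newcommand{\bracd}{\bl\ ,\ \br}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\lc}{\mathring{\nabla}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\p}{\partial}
\newcommand{\se}{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{Rem}{Remark}
\newtheoremstyle{ref}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
\theoremstyle{ref}
\newtheorem*{reftheorem}{Theorem}

\title{Adapted Connections on Para-Hermitian Manifolds:\\ A Short Proof of Svoboda's Theorem}
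\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Svoboda's theorem that a connection on a half-integrable para-Hermitian manifold reproduces the Dorfman bracket of the foliation precisely when it is adapted. The four conditions defining an adapted connection turn out to be the values of the difference of the two brackets on a few special triples of vector fields. These values are found by substitution, and they give both implications at once. The proof uses no auxiliary connection and no component expansion of either bracket. It also extends to non-integrable structures.
\end{abstract}

\section{Introduction}
This note revisits the main theorem of \cite{Svoboda}, which relates the D-bracket of Double Field Theory (DFT) to the Courant algebroids of a para-Hermitian manifold. Our purpose is to prove that theorem, in full and from the definitions, with as little computation as possible. For the physics we refer to \cite{FRS17,Svoboda}.

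\subsection*{Motivation}
In DFT one works with doubled coordinates $(x^i,\tilde{x}_i)$ and a constant metric $\eta$ pairing the two halves. Infinitesimal symmetries act through the \textbf{D-bracket}
\begin{align}\label{eq:DFT}
\bl X,Y\br^D=\left(X^I\p_IY^J-Y^I\p_IX^J+\eta_{IL}\eta^{KJ}Y^I\p_KX^L\right)\p_J ,
\end{align}
which becomes the Dorfman bracket on fields independent of $\tilde{x}$. Following Vaisman \cite{Vaisman12,Vaisman13} and Freidel, Rudolph and Svoboda \cite{FRS17}, one globalizes this picture by passing to an almost para-Hermitian manifold $(\PS,\eta,K)$, with eigenbundles $T_\pm$, and by trading $\p$ for a connection $\n$.

If $T_+$ is integrable, there are then two brackets on $T\PS$ that differentiate only along its leaves. One is the Dorfman bracket $\bracd_+$ of the foliation. The other is the part $\bracd^\n_+$ of the covariantized expression \eqref{eq:DFT} containing the $T_+$-derivatives. The question is for which $\n$ they agree.

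\subsection*{Results}
The answer is \cite[Theorem 4.4]{Svoboda}; the terms are explained in Definitions \ref{def:pH}, \ref{def:brackets} and \ref{def:adapted}.

\begin{reftheorem}[\ref{thm:main}]
For an arbitrary connection $\n$ on a p-para-Hermitian manifold, $\bracd^\n_+=\bracd_+$ holds if and only if $\n$ is p-adapted. On an n-para-Hermitian manifold, $\bracd^\n_-=\bracd_-$ holds if and only if $\n$ is n-adapted.
\end{reftheorem}

To prove it, we evaluate $\tau(X,Y,Z)=\eta(\bl X,Y\br^\n_+-\bl X,Y\br_+,Z)$ only on triples with a repeated argument and on triples whose first two arguments lie in the same eigenbundle. What comes out is the definition of an adapted connection, term by term. A trilinear map vanishing on these triples is zero, and this ends the proof.

The only earlier proof of the full equivalence known to us is the original one. It expands the Dorfman bracket into six terms and transforms $\bracd^\n_+$ into that expression using the four conditions. It then obtains the converse from four further comparisons of components.

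The work closest in method is \cite{FRS18}, which concerns the unprojected bracket of the canonical connection $\n^c$. Lemma 2 there proves a uniqueness statement by noting that a three-form is zero if it vanishes on pairs from $T_+$ and on pairs from $T_-$. We borrow this idea for our last step. Lemma 3 there shows, using the contorsion relative to $\n^c$, that the generalized torsion of a connection is a three-form exactly when the connection is metric. To deduce Theorem \ref{thm:main} from these lemmas one would still need to identify the projected bracket of $\n^c$ with the Dorfman bracket \cite[Section 5]{FRS17}, which is itself a case of the theorem. For metric connections, $\tau$ is the generalized torsion of \cite{Gualtieri} up to conventions, and its skew-symmetry is already in \cite[Proposition 2.1]{Vaisman05}. Our contribution is to recognize the four conditions as the special values \eqref{eq:t1}--\eqref{eq:t3} of $\tau$ for an arbitrary connection. This removes the reference connection, the expansions and the separate proof of the converse.

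The note is arranged as follows. Sections \ref{sec:alg} and \ref{sec:pH} define $\bracd_\pm$ and record the properties we need. Section \ref{sec:main} proves the theorem and applies it to the D-bracket and the canonical connection. Section \ref{sec:ex} returns to \eqref{eq:DFT}, and Section \ref{sec:end} contains closing comments.

\section{The Courant Algebroid of a Foliation}\label{sec:alg}
Let $L\subset TM$ be an integrable distribution. For $x,y\in\se(L)$, $\alpha\in\se(L^*)$ and $f\in C^\infty(M)$, the leafwise differential and Lie derivative are
\begin{align}\label{eq:Lie}
(\rd f)(x)=x[f],\qquad (\Lie_x\alpha)(y)=x[\alpha(y)]-\alpha([x,y]).
\end{align}

\begin{Def}
The \textbf{standard Courant algebroid} of $L$ is the bundle $L\oplus L^*$, anchored by the projection to $L$, with the pairing $\la x+\alpha,y+\beta\ra=\alpha(y)+\beta(x)$ and the \textbf{Dorfman bracket}
\begin{align}\label{eq:Dorfman}
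\bl x+\alpha,y+\beta\br_L=[x,y]+\Lie_x\beta-\Lie_y\alpha+\rd(\alpha(y)).
\end{align}
\end{Def}

Visibly $\bl\alpha,\beta\br_L=0$ and $\bl x,y\br_L=[x,y]$. Besides this we need only two of the usual Courant algebroid axioms, which we check for completeness.

\begin{lemma}\label{lem:Dorfman}
Sections $u=x+\alpha$ and $v=y+\beta$ of $L\oplus L^*$ satisfy
\begin{align*}
\la\bl u,v\br_L,v\ra=\la\bl v,v\br_L,u\ra=\tfrac12\,x[\la v,v\ra].
\end{align*}
\end{lemma}
\begin{proof}
All three expressions equal $x[\beta(y)]$. In the first, the terms containing $\alpha$ cancel because $(\Lie_y\alpha)(y)=y[\alpha(y)]$, leaving $\beta([x,y])+(\Lie_x\beta)(y)=x[\beta(y)]$. In the second, $\bl v,v\br_L=\rd(\beta(y))$. In the third, $\la v,v\ra=2\beta(y)$.
\end{proof}

\section{Para-Hermitian Manifolds}\label{sec:pH}
\begin{Def}\label{def:pH}
An \textbf{almost para-Hermitian manifold} $(\PS,\eta,K)$ consists of a pseudo-Riemannian manifold $(\PS,\eta)$ and an endomorphism $K$ of $T\PS$ with $K^2=\mathrm{id}$ and $\eta(K\cdot,K\cdot)=-\eta$. Write $T_\pm$ for the $\pm1$ eigenbundles of $K$. The manifold is \textbf{p-para-Hermitian} if $T_+$ is integrable, \textbf{n-para-Hermitian} if $T_-$ is, and \textbf{para-Hermitian} if both are.
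\end{Def}

\begin{notation*}
The projections onto $T_\pm$ are $\PP_\pm=\frac12(\mathrm{id}\pm K)$. Symbols such as $x_\pm$ always denote sections of $T_\pm$. If a vector field $X$ occurs in the same formula, then $x_\pm=\PP_\pm X$.
\end{notation*}

The bundles $T_\pm$ are isotropic and complementary, so $\eta$ puts them in duality and $T_\pm^\perp=T_\pm$. Hence the maps
\begin{align*}
\rho_\pm:T\PS\longrightarrow T_\pm\oplus T_\pm^*,\qquad X\longmapsto x_\pm+\eta(x_\mp,\cdot)|_{T_\pm},
\end{align*}
are isomorphisms carrying $\eta$ to $\la\ ,\ \ra$. When $T_\pm$ is integrable, the corresponding \textbf{Courant algebroid bracket} on $T\PS$ \cite{Vaisman05,Vaisman13} is
\begin{align*}
\bl X,Y\br_\pm\coloneqq\rho_\pm^{-1}\bl\rho_\pm X,\rho_\pm Y\br_{T_\pm}.
\end{align*}
Read through $\rho_+$, the facts of Section \ref{sec:alg} are
\begin{gather}
\eta(\bl X,Y\br_+,Y)=\eta(\bl Y,Y\br_+,X)=\tfrac12\,x_+[\eta(Y,Y)],\label{eq:D1}\\
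\bl x_-,y_-\br_+=0,\qquad \bl x_+,y_+\br_+=[x_+,y_+].\label{eq:D2}
\end{gather}

\section{Adapted Connections and the D-bracket}\label{sec:main}
The next two definitions come from \cite[Section 4]{Svoboda}. In both, $\n$ is any connection on the tangent bundle of an almost para-Hermitian manifold, and $T^\n(X,Y)=\n_XY-\n_YX-[X,Y]$ is its torsion.

\begin{Def}\label{def:brackets}
The \textbf{projected brackets} of $\n$ are determined by
\begin{align}\label{eq:proj}
\eta(\bl X,Y\br^\n_\pm,Z)=\eta(\n_{x_\pm}Y-\n_{y_\pm}X,Z)+\eta(\n_{z_\pm}X,Y).
\end{align}
\end{Def}

\begin{Def}\label{def:adapted}
The connection $\n$ is \textbf{p-adapted} if, for all sections of the indicated eigenbundles,
\begin{enumerate}
\item[1)] $\n_{x_+}\eta=0$,
\item[2)] $\n_{x_+}y_-\in\se(T_-)$,
\item[3)] $\eta(T^\n(x_+,y_+),z_-)=0$,
\item[4)] $\eta(T^\n(x_+,y_+),z_+)+\eta(\n_{z_+}x_+,y_+)=0$.
\end{enumerate}
It is \textbf{n-adapted} if the same holds with the subscripts $\pm$ interchanged, and \textbf{adapted} if it is both p- and n-adapted.
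\end{Def}

\begin{theorem}[Svoboda]\label{thm:main}
For an arbitrary connection $\n$ on a p-para-Hermitian manifold, $\bracd^\n_+=\bracd_+$ holds if and only if $\n$ is p-adapted. On an n-para-Hermitian manifold, $\bracd^\n_-=\bracd_-$ holds if and only if $\n$ is n-adapted.
\end{theorem}

\begin{proof}
The second statement is the first one for $-K$. For the first, consider the $\RR$-trilinear map
\begin{align*}
\tau(X,Y,Z)\coloneqq\eta(\bl X,Y\br^\n_+-\bl X,Y\br_+,Z).
\end{align*}
On each of the triples $(X,Y,Y)$ and $(Y,Y,X)$, two of the three terms in \eqref{eq:proj} cancel and $\eta(\n_{x_+}Y,Y)$ remains. Subtracting \eqref{eq:D1} gives the first identity below. The other two are \eqref{eq:proj} minus \eqref{eq:D2}:
\begin{align}
\tau(X,Y,Y)=\tau(Y,Y,X)&=-\tfrac12(\n_{x_+}\eta)(Y,Y),\label{eq:t1}\\
\tau(x_-,y_-,Z)&=\eta(\n_{z_+}x_-,y_-),\label{eq:t2}\\
\tau(x_+,y_+,Z)&=\eta(T^\n(x_+,y_+),Z)+\eta(\n_{z_+}x_+,y_+).\label{eq:t3}
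\end{align}
The vanishing of \eqref{eq:t1} is condition 1), since $\n_{x_+}\eta$ is symmetric. The vanishing of \eqref{eq:t2} is 2), since $T_-^\perp=T_-$. The vanishing of \eqref{eq:t3} is 3) for $Z=z_-$ and 4) for $Z=z_+$. Thus $\n$ is p-adapted exactly when \eqref{eq:t1}--\eqref{eq:t3} vanish, as they certainly do if $\tau=0$.

Conversely, suppose they vanish. By \eqref{eq:t1}, $\tau$ is skew in its last two and in its first two arguments, hence alternating. Among three vector fields, each a section of $T_+$ or of $T_-$, two belong to the same eigenbundle. Moving these to the first two slots, we see from \eqref{eq:t2} or \eqref{eq:t3} that $\tau$ vanishes on the triple. By additivity, $\tau=0$.
\end{proof}

In \cite{Svoboda} the \textbf{D-bracket} is defined from an adapted connection $\n$ by
\begin{align}\label{eq:Dbracket}
\eta(\bl X,Y\br^D,Z)=\eta(\n_XY-\n_YX,Z)+\eta(\n_ZX,Y).
\end{align}
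We recover its decomposition into two Courant algebroid brackets.

\begin{corollary}\label{cor:sum}
On a para-Hermitian manifold, every adapted connection gives the same D-bracket, namely $\bracd^D=\bracd_++\bracd_-$.
\end{corollary}
\begin{proof}
Formula \eqref{eq:Dbracket} is the sum of the two formulas \eqref{eq:proj}. Apply Theorem \ref{thm:main} to each.
\end{proof}

\subsection{The Canonical Connection}
We now show that adapted connections exist, and describe what happens without integrability. Neither point was needed above. Let $\lc$ be the Levi-Civita connection of $\eta$. The \textbf{canonical connection} (see \cite{FRS17,Svoboda}) is
\begin{align*}
\n^c_XY\coloneqq\PP_+\lc_Xy_++\PP_-\lc_Xy_- .
\end{align*}
It preserves $T_\pm$, so $\n^c_X\eta$ vanishes on pairs from the same eigenbundle. On mixed pairs $\n^c_X\eta$ agrees with $\lc_X\eta=0$. Hence $\n^c\eta=0$. As $\lc$ has no torsion and $T_\pm$ are isotropic, we also have
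\begin{align}\label{eq:can}
\n^c_{x_+}y_+-\n^c_{y_+}x_+=\PP_+[x_+,y_+],\qquad \eta(\n^c_Zx_\pm,y_\pm)=0.
\end{align}
So $T^{\n^c}(x_+,y_+)=-\PP_-[x_+,y_+]$. Conditions 1)--3) therefore always hold for $\n^c$, and 4) holds exactly when $T_+$ is integrable. In that case Theorem \ref{thm:main} gives $\bracd^{\n^c}_+=\bracd_+$, the identification made in \cite[Section 5]{FRS17}. In general we have the following extension of the theorem.

\begin{proposition}\label{prop:almost}
On any almost para-Hermitian manifold, $\bracd^\n_+=\bracd^{\n^c}_+$ holds if and only if $\n$ satisfies {\rm 1)--4)} with $T^\n(x_+,y_+)$ replaced by
\begin{align*}
\widehat{T}^\n(x_+,y_+)\coloneqq\n_{x_+}y_+-\n_{y_+}x_+-\PP_+[x_+,y_+].
\end{align*}
\end{proposition}
\begin{proof}
The bracket $\bracd^{\n^c}_+$ satisfies \eqref{eq:D1}, because $\eta(\n^c_{x_+}Y,Y)=\frac12x_+[\eta(Y,Y)]$. By \eqref{eq:can}, it satisfies \eqref{eq:D2} with $\PP_+[x_+,y_+]$ in place of $[x_+,y_+]$. The proof of Theorem \ref{thm:main} used no other identities for $\bracd_+$, so it applies with $\widehat{T}^\n$ in \eqref{eq:t3}.
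\end{proof}

\begin{Rem}
In \cite{Svoboda}, $\n^c$ serves as an adapted connection for non-integrable structures too. By the above, condition 4) should then be read with $\widehat{T}^\n$. Theorem \ref{thm:main} is unaffected, since the two torsions agree on an integrable $T_+$.
\end{Rem}

\section{Example: The Flat Doubled Space}\label{sec:ex}
Take $\PS=\RR^{2n}$, with $T_+$ spanned by the fields $\p/\p x^i$, $T_-$ spanned by the fields $\p/\p\tilde{x}_i$, and $\eta(\p/\p x^i,\p/\p\tilde{x}_j)=\delta_i^j$. The coordinate connection is metric, has no torsion and preserves $T_\pm$, so it is adapted. For this connection \eqref{eq:Dbracket} is the DFT formula \eqref{eq:DFT}, which therefore equals $\bracd_++\bracd_-$ by Corollary \ref{cor:sum}. If the components of $X$ and $Y$ do not depend on $\tilde{x}$, then \eqref{eq:proj} gives $\bl X,Y\br_-=\bl X,Y\br^\n_-=0$. Only the Dorfman bracket $\bl X,Y\br_+$ is left.

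\section{Comments and Conclusions}\label{sec:end}
The proof assigns a meaning to each condition in Definition \ref{def:adapted}. Condition 1) says that $\bracd^\n_+$ obeys the two metric axioms \eqref{eq:D1} of a Courant algebroid. Condition 2) says that it vanishes on $T_-$. Conditions 3) and 4) together say that it restricts to the Lie bracket on $T_+$. These properties determine a bracket, which is why the mixed brackets $\bl x_\pm,y_\mp\br_+$ never have to be compared. The Jacobi identity, the Leibniz rule for the brackets and the tensoriality of $\tau$ play no role.

\end{document}
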